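\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\begin{document}

\title{Exact solution of the antiferromagnetic spherical spin-glass model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve rigorously the antiferromagnetic spherical spin glass in which each random interaction involves $r$ spins of each of two sublattices. For $r\neq2$ one step of replica symmetry breaking is exact at all temperatures, fields and couplings. For $r=2$, contrary to the replica prediction, an open part of the phase diagram has full replica symmetry breaking. For every $r$ the sublattice magnetisations are unique up to exchange, no transition is of first order, and antiferromagnetic order is decided by a susceptibility criterion. We also determine which pure spherical models, with any number of sublattices, can be driven to full replica symmetry breaking by external fields.
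\end{abstract}

\maketitle

\section{Introduction}

Mean-field spin glasses are classified by the way in which they break replica symmetry. The Sherrington-Kirkpatrick model \cite{sk} calls for Parisi's full hierarchy ($\infty$RSB) \cite{parisi}. The pure spherical $p$-spin model is either replica symmetric (RS) or breaks the symmetry in one step (1RSB), whatever the temperature and the field \cite{cs,tal}. On a single sphere, richer patterns require a mixture of interactions of different orders \cite{nieu,cl,jt}.

Liarte and Yokoi \cite{ly} introduced a two-sublattice, antiferromagnetic counterpart of the pure spherical model. They took the 1RSB solution to be the most general one, by analogy with \cite{cs}, and solved its equations numerically for $r=3$ spins per sublattice in each interaction. They found paramagnetic, antiferromagnetic, spin-glass and mixed phases, separated by thermodynamically continuous transitions.

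The covariance of this model is not a convex function of the overlaps. Rigorous results for such models were at first limited to high temperature \cite{ac}, to pair interactions \cite{bl}, or to zero field under a convergence assumption \cite{subag}. Chen and Mourrat \cite{cm} have now identified the free energy of all multi-species spherical models. Chen, Issa and Mourrat \cite{cim} showed that it is given by the Crisanti-Sommers formula of Bates and Sohn \cite{bs}, with a unique minimiser. Balanced models reduce to a single species \cite{bs2,cm}. In an antiferromagnet in a field, however, the sublattices feel effective fields of different strengths. The formula is then an infinite-dimensional problem, which leaves open both the pattern of symmetry breaking and the order of the transitions.

Here we settle both questions. We prove that the transitions are continuous for every $r$ (Theorem \ref{t1}). We prove that the 1RSB free energy of \cite{ly} is exact for $r\ne2$ (Theorem \ref{t2}) and that it fails for $r=2$ (Theorem \ref{t3}). The method also classifies all pure multi-species models (Theorem \ref{t4}).

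\section{The model}

The sublattices $I=A,B$ carry spins $S,\sigma\in\mathbb{R}^N$ with $|S|^2=|\sigma|^2=N$. The Hamiltonian of \cite{ly} is
\begin{equation}
\fl \mathcal{H}=-\sum_{i_1<\cdots<i_r\atop j_1<\cdots<j_r}J_{i_1\cdots j_r}S_{i_1}\cdots S_{i_r}\sigma_{j_1}\cdots\sigma_{j_r}+NJ_0m_Am_B-NH(m_A+m_B),
\label{ham}
\end{equation}
where $m_A=N^{-1}\sum_iS_i$, $m_B=N^{-1}\sum_i\sigma_i$ and $J_0>0$. The couplings are independent centred Gaussian variables of variance $J^2(r!)^2/N^{2r-1}$. Let $Z$ be the average of $\rme^{-\beta\mathcal{H}}$ over the two spheres, with $\beta=1/T$. We study
\begin{equation}
\phi=\lim_{N\to\infty}N^{-1}\langle\ln Z\rangle_J ,
\end{equation}
which is $-\beta f$ up to a constant. We write $K=\beta J_0$.

We may add independent terms with repeated indices, so that the random part of $\beta\mathcal{H}$ has covariance exactly $N\xi(q_A,q_B)$, where $q_I$ are the sublattice overlaps and
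\begin{equation}
\xi(q_A,q_B)=\beta^2J^2q_A^rq_B^r .
\end{equation}
This does not change $\phi$. Indeed, by Jensen's inequality the new terms cannot lower $\langle\ln Z\rangle_J$. Conversely, the completed model is invariant in law under rotations of either sphere that fix $(1,\ldots,1)$. Its averaged Gibbs measure therefore concentrates on the set where all $|S_i|,|\sigma_i|\le\ln N$. By Gaussian concentration, restricting to that set costs $o(N)$. On it the new terms have variance $O(\ln^2N)$, so removing them costs $O(\ln^2N)$, again by Jensen's inequality.

\section{The variational approach}

We first replace the non-random part of $-\beta\mathcal{H}$ by $N(h_Am_A+h_Bm_B)$, and call the resulting limit $F(h_A,h_B)$. For a probability measure $\mu$ with compact support in $[0,1)$, put
\begin{equation}
\fl \Delta(u)=1-\int\max(u,q)\,\rmd\mu(q),\qquad
\mathcal{E}(\mu,h)=h^2\Delta(0)+\int_0^1\left[\frac1{\Delta(u)}-\frac1{1-u}\right]\rmd u .
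\end{equation}
The only result of spin-glass theory that we assume is the Crisanti-Sommers formula (Theorem 1.1 of \cite{cm} with Theorem 2.3 of \cite{cim}):
\begin{equation}
\fl F=\inf_\pi\mathcal{P}(\pi),\qquad
\mathcal{P}(\pi)=\frac12\left[\sum_I\mathcal{E}(\pi_I,h_I)+\xi(1,1)-\int\xi\,\rmd\pi\right].
\label{CS}
\end{equation}
Here $\pi$ runs over the monotone probability measures with compact support in $[0,1)^2$, and $\pi_I$ are its marginals. Monotone means that both coordinates are non-decreasing functions of one random variable. The same formula holds for any number of sublattices of sizes $\lambda_IN$, with $\mathcal{E}(\pi_I,h_I)$ multiplied by $\lambda_I$. As usual, a state is called RS or 1RSB if the minimiser has one or two points in its support, and $\infty$RSB if the support contains an arc.

As in \cite{cim0,cim}, it is useful to regard $\mathcal{P}$ as a convex functional of measures that need not be monotone. Its first variation is $\frac12\int W\,\delta\pi$, where
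\begin{equation}
W=U_A(q_A)+U_B(q_B)-\xi,\qquad U_I'(q)=\int_0^q\frac{\rmd u}{\Delta_I(u)^2}-h_I^2 .
\end{equation}
Thus $\pi$ is a minimiser if and only if
\begin{equation}
\mbox{every point of the support of $\pi$ minimises $W$ on $[0,1)^2$.}
\label{opt}
\end{equation}
Since $\Delta(u)\le1-u$, we have $\partial W/\partial q_I\ge q_I/(1-q_I)-h_I^2-r\beta^2J^2$. This is positive for $q_I\ge c$, where $c<1$ does not depend on $\pi$. A minimiser among measures on $[0,c]^2$ exists by compactness, and it therefore satisfies (\ref{opt}).

Lemma \ref{l2} will show that every minimiser is monotone, so the minimum equals $F$. The functional is strictly convex in $(\Delta_A,\Delta_B)$, and a monotone measure is determined by its marginals. Hence the minimiser is unique and depends continuously on $(\beta,h_A,h_B)$.

\subsection{The solution on one sublattice}

Let $\nu$ be any probability measure with compact support in $[0,\infty)$. Put $x(w)=\nu([0,w])$ and $X(w)=\int_0^wx$, so that $X$ is convex. For a parameter $e\ge0$ define the following functions of $w$:
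\begin{eqnarray}
t=e+X,\qquad R=\sqrt{t^2+4w},\qquad \theta=t/R,\\
y=\frac{R+t}2,\qquad \bar y=\frac{R-t}2,\qquad \rho=\exp\left(-\int_0^w\frac xR\right),\qquad z=y\rho .
\end{eqnarray}
Note that $y\bar y=w$. Finally set
\begin{equation}
\fl b(e)=1+\int z\,\rmd\nu,\qquad q(w)=\frac{z(w)}{b},\qquad h^2=e\,b(e),\qquad m_\nu(h)=\frac hb .
\label{curve}
\end{equation}

\begin{lemma}\label{l1}
Each $h\in\mathbb{R}$ determines a unique $e$. The function $m_\nu$ has derivative
\begin{equation}
\chi_\nu(h)=\frac1b\,\frac{b-eb'}{b+eb'}>0,
\label{chi}
\end{equation}
which is jointly continuous in $(\nu,h)$ for measures on a fixed bounded interval. If $\mu$ is the law of $q(w)$ under $\nu$, then $\Delta(0)=1/b$, and along the curve $q(w)$ we have $U'\ge0$,
\begin{equation}
qU'(q)=w,\qquad \frac{\rmd\ln q}{\rmd w}=\frac{1-\theta}{2w}.
\label{stat}
\end{equation}
Moreover, $F_\nu(h)=\frac12[\mathcal{E}(\mu,h)-\int w\ln q\,\rmd\nu]$ satisfies $F_\nu'=m_\nu$.
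\end{lemma}

\begin{pf}
For $e>0$ let
\begin{equation}
\Lambda=\partial_e\ln\rho=\int_0^w xt/R^3 .
\end{equation}
Then $\partial_e\ln z=\Lambda+1/R$. This equals $1/e$ at $w=0$ and has $w$-derivative $-2/R^3$. Hence $0<eb'\le b-1$, which gives the uniqueness of $e$ and (\ref{chi}). Continuity follows by dominated convergence, since $1/R\le1/(2\sqrt w)$. At $e=0$ we also use $z\le R$ and $e\Lambda\le(e/4)\ln(1+4w/e^2)$, which show that $eb'\to0$ uniformly.

Direct differentiation gives $\partial_wy=(1+xy)/R$ and $\partial_w\bar y=(1-x\bar y)/R$. Therefore $\partial_wz=\rho/R$, which is the second equation in (\ref{stat}). Also $\partial_w\rho=-x\,\partial_wz$, so that
\begin{equation}
\rho(w)=1+\int_{[0,w]}[z(v)-z(w)]\,\rmd\nu(v).
\label{rho}
\end{equation}
It follows that $q<1$, $\Delta(q(w))=\rho/b$ and $\Delta(0)=1/b$. The functions $U'(q(w))$ and $b\bar y/\rho$ both vanish at $w=0$, and both have derivative $b/(\rho R)$. They coincide, which gives $qU'=w$.

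When $h$ varies, the change of $q(w)$ contributes $\frac12\int(U'-w/q)\,\delta q\,\rmd\nu=0$ to $F_\nu$. Thus $F_\nu'=h\Delta(0)$ for $h\ne0$, and at $h=0$ by continuity.
\end{pf}

\subsection{The solution on two sublattices}

Because $\xi$ is a monomial, a single measure $\nu$ describes both sublattices.

\begin{lemma}\label{l2}
Let $\pi$ be a minimiser, and let $\nu$ be the law of $w=r\xi(q_A,q_B)$ under $\pi$. Then $\pi$ is the law of $(q_A(w),q_B(w))$ under $\nu$, where $q_I(w)$ is the curve (\ref{curve}) with field $h_I$.
\end{lemma}

\begin{pf}
At any minimum of $W$ we have $U_I'=\partial\xi/\partial q_I\ge0$. This includes the case $q_I=0$, because $U_I'(0)\le0$. Hence $q_IU_I'(q_I)=r\xi$ there.

Drop the index $I$. The function $U'$ is strictly increasing and has a unique zero $a$, which does not exceed the bottom of the support. So $\Delta$ is constant on $[0,a]$ and $a=h^2\Delta(0)^2$. The map $q\mapsto w=qU'(q)$ increases from $[a,1)$ onto $[0,\infty)$. On the support, each $q_I$ is therefore an increasing function of $w$, and $\pi$ is monotone.

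To identify this function put $y=q/\Delta$ and $\bar y=\Delta U'$, so that $y\bar y=w$. Using $\Delta'=-x(w)$ we find
\begin{equation}
\frac{\rmd w}{\rmd q}=\frac{y+\bar y}{\Delta},\qquad \frac{\rmd(y-\bar y)}{\rmd q}=x\,\frac{\rmd w}{\rmd q}.
\end{equation}
Thus $y-\bar y=e+X(w)$ with $e=h^2\Delta(0)$. It follows that $y+\bar y=R$ and $\rmd\ln\Delta/\rmd w=-x/R$, whence $q=\Delta(0)z$. Finally, $\Delta(0)=1-\int q\,\rmd\nu$ gives $\Delta(0)=1/b$.
\end{pf}

Let $V(w)=W(q_A(w),q_B(w))$. By (\ref{opt}), $V$ is minimal on the support of $\nu$. By (\ref{stat}), $V'=(w-r\xi)\sum_Iq_I'/q_I$ for $w>0$. Hence $V'$ has the sign of
\begin{equation}
\fl L(w)=\ln\frac{w}{r\xi(q_A(w),q_B(w))},\qquad\mbox{and}\qquad L'(w)=\frac r{2w}\left(\theta_A+\theta_B-2+\frac2r\right).
\label{L}
\end{equation}
In particular, $L=0$ and $L'\ge0$ at each positive point of the support.

\subsection{The antiferromagnetic coupling}

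The function $F$ is convex in $(\beta J,h_A,h_B)$, being a limit of convex functions. By (\ref{CS}), $F-\frac12(\beta^2J^2+h_A^2+h_B^2)$ is concave. Hence $F$ is continuously differentiable, and
\begin{equation}
m_I=\partial F/\partial h_I=h_I\Delta_I(0)=m_\nu(h_I).
\label{mag}
\end{equation}
Note that $e_I=h_Im_I$ and $q_I(0)=m_I^2$. Define $G(m)=\inf_h[F(h)-h\cdot m]$ for $m=(m_A,m_B)$.

By Jensen's inequality, $F$ differs from its value at $J=0$ by at most $\beta^2J^2/2$. Consequently $G-\frac12\sum_I\ln(1-m_I^2)$ is bounded, and the infimum is attained for each $m\in(-1,1)^2$. Exchanging the two infima gives
\begin{equation}
G(m)=\min_\pi\left[\mathcal{P}(\pi)|_{h=0}-\sum_I\frac{m_I^2}{2\Delta_I(0)}\right].
\label{G}
\end{equation}

If $\nabla F(h)=m$, the minimiser of (\ref{CS}) also minimises (\ref{G}), and it is carried by $\{q_A\ge m_A^2,\ q_B\ge m_B^2\}$. For such measures the last term of (\ref{G}) cancels the integrals of $1/\Delta_I$ over $[0,m_I^2]$. What remains is strictly convex in $(\Delta_A,\Delta_B)$. Hence $m$ determines $h_I=m_I/\Delta_I(0)$. The continuous bijection $(\beta,h)\mapsto(\beta,m)$ has a continuous inverse, by invariance of domain. So $G$ is continuously differentiable in $(\beta,m)$, with $\nabla_m G=-h$.

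We restore the coupling by the large-deviation argument that Chen and Issa \cite{ci} use for Mattis interactions. By Gaussian concentration, the finite-size free energies converge almost surely to $F(h)$ for all $h$. Since $F$ is differentiable, the G\"artner-Ellis theorem and Varadhan's lemma \cite{dz} give
\begin{equation}
\phi=\max_m\Psi(m),\qquad \Psi=G+\beta H(m_A+m_B)-Km_Am_B .
\label{phi}
\end{equation}
The magnetisations concentrate on the maximisers. The critical points of $\Psi$ are the solutions of (\ref{mag}) with
\begin{equation}
h_A=\beta H-Km_B,\qquad h_B=\beta H-Km_A .
\label{sc}
\end{equation}
The order parameter of the model (\ref{ham}) is the measure $\pi$ at the fields (\ref{sc}) of a maximiser.

\section{The phase diagrams}

\subsection{The order of the transitions}

The function $\Psi$ need not be concave, so competing maxima have to be excluded. We use two inequalities that hold for every $\nu$, whatever the pattern of symmetry breaking.

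\begin{lemma}\label{l3}
If $\nu\ne\delta_0$, then $g(e)=e\,b(e)$ satisfies $g'''>0$ for $e>0$.
\end{lemma}

\begin{pf}
Primes denote $\partial_e$ at fixed $w$. Let $D=e\rho$. Then $D'/D=1/e+\Lambda\ge\theta/R$. Since $t\ge e$ and $\theta\le1$,
\begin{equation}
\frac{D''}{D}=\Lambda^2+\frac{2\Lambda}e+\Lambda'=\Lambda^2+\int_0^w\frac{x}{R^3}\left(\frac{2t}e+1-3\theta^2\right)\ge0 .
\end{equation}
Also $y'=(1+\theta)/2$, $y''=(1-\theta^2)/(2R)$ and $y'''=-3\theta y''/R$. Hence
\begin{equation}
Q\equiv(yD)'''-yD'''=3y'D''+3y''(D'-\theta D/R)\ge0,
\end{equation}
with strict inequality for $w>0$.

Let $\zeta(w)=(ez)'''=(yD)'''$. Multiplying (\ref{rho}) by $e$ and differentiating three times gives an expression for $D'''$, from which
\begin{equation}
\zeta(w)=Q(w)+y(w)\int_{[0,w]}[\zeta(v)-\zeta(w)]\,\rmd\nu(v).
\end{equation}
At a point where the continuous function $\zeta$ attains its minimum over $[0,\max\mathrm{supp}\,\nu]$, the right side is non-negative. So $\zeta\ge0$ on this interval. The same equation then gives $(1+xy)\zeta\ge Q$, and $g'''=\int\zeta\,\rmd\nu>0$.
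\end{pf}

The second inequality is Loewner's $2\times2$ condition for the inverse function of $m_\nu$.

\begin{lemma}\label{l4}
Let $h_A\neq h_B$, $m_I=m_\nu(h_I)$ and $\chi_I=\chi_\nu(h_I)$. Then
\begin{equation}
\sqrt{\chi_A\chi_B}<\frac{m_A-m_B}{h_A-h_B}.
\label{loew}
\end{equation}
\end{lemma}

\begin{pf}
If $h_A=-h_B$, this says that $\chi<1/b$, which follows from (\ref{chi}). If $\nu=\delta_0$, then $b=1+e$ and $h=m/(1-m^2)$. In that case (\ref{loew}) reduces to $(1+m_Am_B)^2<(1+m_A^2)(1+m_B^2)$.

In the remaining cases define the positive numbers
\begin{equation}
\kappa=\frac{e_A-e_B}{h_A^2-h_B^2},\qquad \omega=\frac{1/b_B-1/b_A}{h_A^2-h_B^2}.
\end{equation}
Then $1/b_A=\kappa+\omega h_B^2$ and $1/b_B=\kappa+\omega h_A^2$, and the right side of (\ref{loew}) equals $\kappa-\omega h_Ah_B$. By (\ref{chi}), $g'=2/(\chi+1/b)$. This function of $e$ is strictly convex by Lemma \ref{l3}, and its mean between $e_A$ and $e_B$ is $1/\kappa$. Therefore
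\begin{equation}
\frac1\kappa<\frac1{\kappa+\chi_A+\omega h_B^2}+\frac1{\kappa+\chi_B+\omega h_A^2}.
\end{equation}
Equivalently, $(\chi_A+\omega h_B^2)(\chi_B+\omega h_A^2)<\kappa^2$. The Cauchy-Schwarz inequality gives $\sqrt{\chi_A\chi_B}+\omega|h_Ah_B|<\kappa$.
\end{pf}

Equations (\ref{mag}) and (\ref{sc}) have exactly one symmetric solution, $m_A=m_B=m_0$ and $h_A=h_B=h_0$, because $h_0+Km_0(h_0)$ increases from $-\infty$ to $\infty$. Let $\nu_0$ be its measure and $\chi_0=\chi_{\nu_0}(h_0)$.

\begin{theorem}\label{t1}
Let $r\ge1$, $T>0$, $J_0>0$ and $H\in\mathbb{R}$.
\begin{enumerate}
\item There is at most one critical point of $\Psi$ with $m_A>m_B$. If there is one, it and its image under $A\leftrightarrow B$ are the only maximisers. Otherwise $(m_0,m_0)$ is the only maximiser.
\item The free energy is continuously differentiable in $(T,H,J_0)$. Thus no transition is of first order.
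\item There is antiferromagnetic order, $m_A\ne m_B$, if and only if $\beta J_0\chi_0>1$.
\end{enumerate}
\end{theorem}

\begin{pf}
We first bound $G$ by a sum of one-sublattice functions. Fix a point $m^*$, and let $\nu$ be the measure that belongs to it. Convexity of the exponential gives
\begin{equation}
-\xi(q_A,q_B)\le\frac wr\left(\ln\frac w{r\beta^2J^2}-1\right)-w\ln(q_Aq_B),
\end{equation}
with equality when $w=r\xi$. The right side is read as zero at $w=0$. Insert in (\ref{CS}) the trial measure built from this $\nu$ and arbitrary fields. We obtain $F(h)\le C+F_\nu(h_A)+F_\nu(h_B)$, where $C$ does not depend on $h$. By Lemma \ref{l2}, equality holds at the fields of $m^*$.

Let $h_\nu$ be the inverse of $m_\nu$, and let $G_\nu(m)=F_\nu(h_\nu(m))-mh_\nu(m)$. Near $m^*$ we have
\begin{equation}
\fl G(m)\le C+G_\nu(m_A)+G_\nu(m_B),\qquad G_\nu'=-h_\nu,\qquad G_\nu''=-1/\chi_\nu,
\label{touch}
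\end{equation}
with equality at $m^*$.

Consider now a path $m(s)$ with $m_A>m_B$, along which $m_A+m_B$ and $m_Am_B$ are affine in $s$ and not both constant. Then $\ddot m_A=-\ddot m_B=2\dot m_A\dot m_B/(m_A-m_B)$. The second derivative of the bound (\ref{touch}) along the path is
\begin{equation}
-\frac{\dot m_A^2}{\chi_A}-\frac{\dot m_B^2}{\chi_B}-2\dot m_A\dot m_B\frac{h_A-h_B}{m_A-m_B},
\end{equation}
which is negative by Lemma \ref{l4}. The other terms of $\Psi$ are affine in $s$. So $\psi(s)=\Psi(m(s))$ is touched from above, at every point, by a function with negative second derivative. After subtracting any affine function it has no interior local minimum. Hence $\psi$ is strictly concave.

(i) Let $m\ne m'$ be critical points with $m_A\ge m_B$ and $m_A'\ge m_B'$. The convex function $F$ has an injective gradient, so by (\ref{sc})
\begin{equation}
0<(h-h')\cdot(m-m')=-2K(m_A-m_A')(m_B-m_B').
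\end{equation}
After relabelling, $m_B<m_B'\le m_A'<m_A$. For $0\le s<1$, the polynomial
\begin{equation}
(1-s)(u-m_A)(u-m_B)+s(u-m_A')(u-m_B')
\end{equation}
is negative at $u=m_A'$ and non-negative at $u=m_A,m_B$. Its two roots form a path of the above kind from $m$ to $m'$. Since $\dot\psi(0)=0$, we get $\psi(1)<\psi(0)$. If $m_A'>m_B'$ we would also have $\dot\psi(1)=0$, which strict concavity forbids. Thus $m'=(m_0,m_0)$, and (i) follows.

(ii) By (i), the maximiser with $m_A\ge m_B$ is unique. It stays locally in a compact subset of $(-1,1)^2$, so it is continuous in the parameters. Since $\Psi$ is continuously differentiable in all variables, the envelope theorem applies to (\ref{phi}).

(iii) Suppose that $K\chi_0\le1$. At $(m_0,m_0)$, the bound on $\Psi$ given by (\ref{touch}) has zero gradient and Hessian eigenvalues $-1/\chi_0\pm K\le0$. If an asymmetric critical point existed, the path in (i) would satisfy $|m(s)-m(1)|^2=O(1-s)$. This would give $\psi(s)-\psi(1)\le o(1-s)$, contradicting concavity and $\psi(0)>\psi(1)$.

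Suppose instead that $K\chi_0>1$. Along $m=(m_0+\eta,m_0-\eta)$ we have $\rmd\Psi/\rmd\eta=2K\eta-(h_A-h_B)$. As $\eta\to0$ the fields tend to $h_0$ and $\nu$ tends to $\nu_0$. By (\ref{mag}) and Lemma \ref{l1}, $2\eta=[\chi_0+o(1)](h_A-h_B)$. So $\Psi$ increases for small $\eta>0$, and the symmetric point is not a maximiser.
\end{pf}

\subsection{Results for $r\neq2$}

Label the sublattices so that $e_A\ge e_B$. For $r\ge2$, treat $X$ as a free variable and put $t_I=e_I+X$. When $t_B>0$, define $n(X)>0$ by
\begin{equation}
\sum_I\frac{t_I}{\sqrt{t_I^2+4n}}=2-\frac2r .
\label{n}
\end{equation}
The function $n$ is analytic and increasing. By (\ref{L}), $L'(w)$ has the sign of
\begin{equation}
M(w)=n(X(w))-w .
\end{equation}
The convexity of $n$ will play the part that the convexity of $(\xi'')^{-1/2}$ plays on a single sphere \cite{cs,jt}.

\begin{lemma}\label{l5}
For $r\ge3$ we have $n''>0$. For $r=2$ there is a numerical constant $\gamma\in(0,1)$ such that $n''$ has the sign of $t_B/t_A-\gamma$.
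\end{lemma}

\begin{pf}
Write $\ell=2\sqrt n$, $v_I=t_I/\ell$, $c_I=(1+v_I^2)^{-1/2}$ and $\theta_I=c_Iv_I$. Then $\rmd\theta/\rmd v=c^3$ and $\rmd^2\theta/\rmd v^2=-3\theta c^4$. Differentiating (\ref{n}) twice in $X$ gives
\begin{equation}
\ell'=\frac{\sum c_I^3}{\sum\theta_Ic_I^2},\qquad
2n''=\ell'^2-\frac{3\sum\theta_Ic_I^4(1-v_I\ell')^2}{\sum\theta_Ic_I^2}.
\label{n2}
\end{equation}
Set $\alpha=\theta_B/\theta_A$ and $\tau=c_A/c_B$. Both lie in $(0,1]$, and $\alpha\tau=t_B/t_A$. Since $1/\ell'$ is the mean of the $v_I$ with weights $c_I^3$, and $v_A-v_B=\theta_A(1-\alpha\tau)/c_A$, equation (\ref{n2}) becomes
\begin{equation}
2n''=\ell'^2(1-\Gamma),\qquad
\Gamma=\frac{3\theta_A^2\tau^2(1-\alpha\tau)^2(1+\alpha\tau^2)}{(1+\tau^3)^2(\alpha+\tau^2)} .
\end{equation}

Let $r\ge3$. Then $\theta_A+\theta_B\ge4/3$ and $\theta_A<1$, so $\alpha\ge1/3$. The expression for $\Gamma$ is non-increasing in $\alpha$. Using also $(1-\tau/3)(1+\tau^2/3)\le1$, we obtain
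\begin{equation}
\Gamma\le\frac{9\tau^2-3\tau^3}{(1+2\tau^3)(1+3\tau^2)} .
\end{equation}
The denominator exceeds the numerator by
\begin{equation}
(1-7\tau^2+8\tau^3)+\tau^2(1+\tau)(1-2\tau)^2+2\tau^5 .
\end{equation}
The first bracket has minimum $89/432$, at $\tau=7/12$. Hence $\Gamma<1$.

Let $r=2$. Then $\theta_A=1-\theta_B$ with $\theta_B\le1/2$, and $3\tau^2/(\alpha+\tau^2)=2-\theta_B$. So
\begin{equation}
\Gamma=\frac{(2-\theta_B)(1-\theta_B)^2}{(1+\tau^3)^2}\,\left[(1-\alpha\tau)^2(1+\alpha\tau^2)\right].
\end{equation}
Both $\alpha$ and $\tau$ increase from $0$ to $1$ with $\theta_B$. The square bracket decreases in each of them, as its logarithmic derivatives show. Thus $\Gamma$ decreases strictly from $2$ to $0$ as $t_B/t_A$ goes from $0$ to $1$.
\end{pf}

\begin{theorem}\label{t2}
For all $T>0$ and all fields, the minimiser of (\ref{CS}) is RS if $r=1$, and RS or 1RSB if $r\ge3$. Consequently, for $r\neq2$,
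\begin{eqnarray}
\fl \phi=\max_m\min_{x,q_0,q_1}\Bigg\{\frac12\sum_I\left[\frac{q_{0I}-m_I^2}{1-\bar q_I}+\ln(1-q_{1I})+\frac1x\ln\frac{1-\bar q_I}{1-q_{1I}}+2\beta Hm_I\right]\nonumber\\
-\beta J_0m_Am_B+\frac{\beta^2J^2}2\left[1-xq_{0A}^rq_{0B}^r-(1-x)q_{1A}^rq_{1B}^r\right]\Bigg\},
\label{1rsb}
\end{eqnarray}
where $0<x\le1$, $0\le q_{0I}\le q_{1I}<1$ and $\bar q_I=xq_{0I}+(1-x)q_{1I}$.
\end{theorem}

\begin{pf}
Let $w_0$ be the lowest point of the support of $\nu$. On $(w_0,\infty)$, the function $X$ is positive, convex and strictly increasing. The function $L$ vanishes at each higher point of the support. By Rolle's theorem applied to $V$, it also vanishes strictly between any two points of the support.

If $r=1$, then $L'>0$ on $(w_0,\infty)$ by (\ref{L}). So $L$ has at most one zero there, and $\nu=\delta_{w_0}$.

If $r\ge3$, three points of the support would give four zeros of $L$ in $(w_0,\infty)$, and hence three zeros of $M$. This is impossible, because $M$ is strictly convex there by Lemma \ref{l5}.

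Evaluating (\ref{G}) on monotone two-point measures and using (\ref{phi}) gives (\ref{1rsb}).
\end{pf}

The braces in (\ref{1rsb}) contain the replica expression of \cite{ly} for $-\beta f$, up to a constant.

\subsection{Results for $r=2$}

\begin{theorem}\label{t3}
Let $r=2$.
\begin{enumerate}
\item The support of $\nu$ is an interval, possibly reduced to a point, together with at most one further point above it. Inside the interval $n(X(w))=w$, so that $x=1/n'(X)$ is continuous there.
\item For every $T<\sqrt2\,J$ and every sufficiently large $J_0$, there is a field $H\in(0,J_0)$ such that, throughout a neighbourhood of $(T,H,J_0)$, we have $m_A\ne m_B$ and the support of $\pi$ is a non-degenerate arc.
\end{enumerate}
In this region the model is $\infty$RSB, and (\ref{1rsb}) is false.
\end{theorem}

\begin{pf}
(i) Let $u<v$ be points of the support with no support between them. We show that $v$ is the highest point of the support.

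For $w>u$ the ratio $t_B/t_A$ is non-decreasing and tends to one. Let $w_*$ be the infimum of the $w>u$ at which it exceeds $\gamma$. By Lemma \ref{l5}, $M$ is strictly convex on $(w_*,\infty)$. It is strictly concave on $(u,\min(v,w_*))$, where $X$ is affine. In particular, $V$ is not constant on $[u,v]$.

Since $V$ is minimal at both ends, $L$ takes a positive value and later a negative one before returning to $L(v)=0$. Hence there are $u<w'<w''<v$ with $M(w')<0<M(w'')$. We also have $M(u+)\ge0$. For $u>0$ this follows from $L'(u)\ge0$, and for $u=0$ from $n>0$.

Once $M$ is negative, it therefore stays negative for as long as it is concave. Thus $w_*<w''$ and $M(\max(w',w_*))<0$. Convexity now gives $M>0$ on $[w'',\infty)$. So $L>0$ beyond $v$, and there is no support there. This proves the form of the support. On an interval of the support $L$ vanishes identically, and so does $M$.

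(ii) We have just seen that a gap requires $w_*<v$. Since $X(v)\le v\le2\beta^2J^2$, there is no gap if
\begin{equation}
e_B+2\beta^2J^2<\gamma e_A .
\label{nogap}
\end{equation}
Take $h_B=0$, so that $m_B=e_B=0$. As $h_A\to\infty$ we have $m_A\to1$, by convexity of $F$ and comparison with $J=0$. For large $h_A$, therefore, (\ref{nogap}) holds and $2\beta^2J^2m_A^4>1$.

Suppose that $\nu=\delta_{w_0}$. If $w_0>0$, then $\theta_B(w_0)=0$, and (\ref{L}) gives $L'(w_0)<0$. If $w_0=0$, then $q_B^2/(1-q_B)=w$ and $q_A(0)=m_A^2$, so that $L(0+)=-\ln(2\beta^2J^2m_A^4)<0$. In both cases $V$ is not minimal at $w_0$. Hence the support is a non-degenerate interval.

Now choose $\beta H=h_A$ and $\beta J_0=h_A/m_A$. Every sufficiently large $J_0$ arises in this way. Equations (\ref{sc}) hold with $m_A>m_B$, so this is the equilibrium state by Theorem \ref{t1}(i). The equilibrium fields and $\nu$ depend continuously on $(T,H,J_0)$. Condition (\ref{nogap}) is open, and so is the condition that $\nu$ is not a point mass. This proves (ii).

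The minimiser of (\ref{G}) is unique, so the minimum over two-point measures is strictly larger at the equilibrium magnetisations. Hence (\ref{1rsb}) fails.
\end{pf}

\subsection{Results for other pure models}

Consider any finite number of sublattices of sizes $\lambda_IN$, in fields $h_I$, with $\xi=\beta^2\prod_Iq_I^{p_I}$, integers $p_I\ge1$ and $\sum_Ip_I\ge3$. Put $k_I=\sqrt{p_I/\lambda_I}$. For positive $t=(t_I)$, define $\mathcal{N}(t)>0$ by
\begin{equation}
\sum_Ip_I(1-\theta_I)=2,\qquad \theta_I=\frac{k_It_I}{\sqrt{k_I^2t_I^2+4\mathcal{N}}},
\label{Ngen}
\end{equation}
and let $\partial=\sum_I\partial/\partial t_I$.

\begin{theorem}\label{t4}
If $\partial^2\mathcal{N}\ge0$ everywhere, the model is RS or 1RSB at all temperatures and fields. Otherwise it is $\infty$RSB for some temperature and fields. The second alternative holds in both of the following cases:
\begin{enumerate}
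\item the exponents of some proper subset of the sublattices add up to $2$;
\item there are two sublattices, $p_A=p_B\ge3$, and $\lambda_A/\lambda_B$ is sufficiently small.
\end{enumerate}
\end{theorem}

\begin{pf}
Now $W=\sum_I\lambda_IU_I-\xi$, and its minima satisfy $q_IU_I'=k_I^2\xi$. Let $\nu$ be the law of $w=\xi$. Lemmas \ref{l1} and \ref{l2} apply to sublattice $I$ with the variable $k_I^2w$ in place of $w$. They show that $V'$ has the sign of $L=\ln(w/\xi)$, and that $2wL'=2-\sum_Ip_I(1-\theta_I)$. Here $\theta_I$ is as in (\ref{Ngen}), with $t_I=e_I/k_I^2+X(w)$ and with $w$ in place of $\mathcal{N}$. So $L'$ has the sign of $n(X(w))-w$, where $n(X)$ is the value of $\mathcal{N}$ at $t_I=e_I/k_I^2+X$.

The function $n$ is analytic and grows quadratically. If it is convex, it is strictly convex, and the proof of Theorem \ref{t2} applies.

Otherwise choose $e_I>0$ with $n''(0)<0$. The derivative $n'$ is positive and tends to infinity. Since $\mathcal{N}$ is homogeneous of degree two, we may rescale the $e_I$ so that $n'>1$ on $[0,\infty)$. Take $X_1>0$ with $n''<0$ on $[0,X_1]$. Let $X(w)$ vanish below $n(0)$, equal $n^{-1}(w)$ on $[n(0),n(X_1)]$, and have slope one afterwards. Its derivative is the distribution function of a measure $\nu$ whose support is that interval.

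Lemma \ref{l1} supplies the corresponding curves $q_I(w)$ and fields $h_I$. By construction $L'=0$ on the interval and $L'>0$ outside it. Choose $\beta$ so that $L=0$ on the interval. Then $V$ is minimal exactly there. Every minimum of $W$ lies on the curve, as in Lemma \ref{l2}. Hence (\ref{opt}) holds, and the measure just constructed is the minimiser.

In case (i), take $t_I=X$ on the subset and $t_I=1+X$ elsewhere. Equation (\ref{Ngen}) equates the sum of $p_I\theta_I$ over the subset to the sum of $p_I(1-\theta_I)$ over the rest. As $X\to0$ this forces $\mathcal{N}\to0$, and the two sums are of order $X/\sqrt{\mathcal{N}}$ and $\mathcal{N}$. So $\mathcal{N}$ is of order $X^{2/3}$ and is not convex in $X$.

In case (ii), put $v_I=k_It_I/\ell$. Equation (\ref{n2}) holds with $\sum k_Ic_I^3$ in the numerator of $\ell'$, and with $k_I-v_I\ell'$ in place of $1-v_I\ell'$. At fixed $(v_A,v_B)$ it is a quadratic form in $(k_A,k_B)$. Evaluate it at $(1,0)$ and let $v_A\to\infty$ subject to (\ref{Ngen}), so that $v_B$ has a positive finite limit. The positive term is $O(v_A^{-6})$ and the negative term is of order $v_A^{-4}$. Hence $n''<0$ for some $(v_A,v_B)$ and all small $k_B/k_A$.
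\end{pf}

\section{Conclusions}

Starting from the Crisanti-Sommers formula of \cite{cm,cim}, we have reduced the antiferromagnetic spherical spin glass to a single measure on the half-line, with explicit overlap curves on both sublattices. For $r\ne2$ this proves the free energy proposed by Liarte and Yokoi. The continuity of the transitions, which they observed numerically for $r=3$, holds for every $r$ and all parameters. Antiferromagnetic order, whether glassy or not, occurs exactly when $\beta J_0\chi_0>1$.

The sufficiency of one step of replica symmetry breaking is not inherited from the one-sublattice model. It fails in the mixed phase for $r=2$. In suitable sublattice fields it also fails for every $r\ge3$ if the sublattices are very unequal in size. Thus a field can produce in a pure multi-sublattice model the continuous breaking that, on one sphere, requires a mixture such as the $2+4$ model \cite{nieu,cl}. For $r=2$, Theorem \ref{t3} also allows a non-degenerate arc followed by an isolated point. We have not determined whether that pattern occurs.

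\end{document}
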